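\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CH}[1]{\mathrm{CH}(#1)}
\newcommand{\cost}{\operatorname{cost}}

\title{An Improved Bound and a Counterexample\\ for the Reflexivity of Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{reflexivity} $\rho(P)$ of a planar point set $P$ in general position is the smallest number of reflex vertices in a simple polygon with vertex set $P$. The \emph{Steiner reflexivity} $\rho'(P)$ is defined in the same way, except that the polygon may have additional vertices. We prove that $\rho(P)\le\lfloor(2n-2)/5\rfloor$ for every set of $n$ points, and that such a polygon can be found in $O(n\log n)$ time. The best previous bound, $5n/12+O(1)$, was obtained with computer assistance by Ackerman, Aichholzer, and Keszegh (2009). We also disprove the conjecture of Arkin et al.\ (2003) that $\rho(P)\le 2\rho'(P)$: there are sets with $\rho(P)\ge(3-o(1))\rho'(P)$.
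\end{abstract}

\section{Introduction}

A finite point set in the plane is usually the vertex set of many simple polygons, and choosing a good one is a recurring task in discrete and computational geometry. One may ask for a polygon of optimal area~\cite{Fekete}, for one whose largest angle is small~\cite{Rorabaugh}, or for one that excludes a second set of points~\cite{Fulek}. This paper is about polygons that have as few reflex vertices as possible.

Let $P$ be a set of $n\ge3$ points in general position, that is, with no three on a line. A \emph{polygonalization} of $P$ is a simple polygon with vertex set $P$. A vertex is \emph{reflex} if its interior angle exceeds $\pi$. The \emph{reflexivity} $\rho(P)$ is the minimum number of reflex vertices in a polygonalization of $P$. The \emph{Steiner reflexivity} $\rho'(P)$ is the minimum over all simple polygons whose vertex set contains $P$. Both parameters were introduced by Arkin, Fekete, Hurtado, Mitchell, Noy, Sacrist\'an, and Sethia~\cite{Arkin}, who raised the two questions below. The first is Problem~66 of The Open Problems Project~\cite{TOPP}.

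\begin{question}\label{q1}
What is the maximum $\rho(n)$ of $\rho(P)$ over all sets of $n$ points?
\end{question}

\begin{question}\label{q2}
Is $\rho(P)\le 2\rho'(P)$ for every point set $P$?
\end{question}

Arkin et al.\ showed that
\[\lfloor n/4\rfloor\le\rho(n)\le\lceil n/2\rceil,\]
and conjectured that the lower bound is the true value. Ackerman, Aichholzer, and Keszegh~\cite{AAK} lowered the upper bound to $3n/7+O(1)$, and then to $5n/12+O(1)$ by a computer search over order types. We know of no later improvement. For Question~\ref{q2}, Arkin et al.\ gave sets with $\rho(P)=2\rho'(P)$ and conjectured that the answer is yes.

\subsection{Our Contributions}

We settle Question~\ref{q2} in the negative. For every $g\ge3$ we construct a set $P$ with $\rho'(P)\le g+3$ and $\rho(P)\ge 3g$ (Theorem~\ref{thm:steiner}).

We do not settle Question~\ref{q1}, but we improve its upper bound to $\rho(n)\le\lfloor(2n-2)/5\rfloor$ (Theorem~\ref{thm:upper}). The proof is an $O(n\log n)$-time algorithm and needs no computer search.

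\paragraph*{Relation to previous algorithms.}
Our starting point is the algorithm of Akitaya et al.~\cite{Akitaya} for plane covering paths, which builds on that of Biniaz~\cite{Biniaz}. It extends a path by scanning points in order. An iteration ends when the scanned points contain a configuration that saves a segment; if they do not, the scan goes further. An invariant keeps the constructed path separated from the remaining points and bounds its cost per point.

We use this scheme to save reflex vertices. The scan is now angular, and the saving configuration is a pair of consecutive interior points. The main new ingredient is that a scan may be arbitrarily long. Each failed attempt passes a vertex of the convex hull, and these vertices, which are never reflex, pay for the failures.

Two further ingredients come from earlier work on reflexivity. Prescribing a hull edge, and splitting the point set at a point that forms an empty triangle with that edge, is the approach of~\cite{AAK}, where the pieces have a fixed size. Lemma~\ref{lem:half} is a version of Theorem~3.1 of~\cite{Arkin} with a prescribed edge.

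The counterexample is independent of the algorithm. It exploits the freedom, familiar from covering paths, to join two convex chains at a new point beyond their ends. Its analysis uses pseudo-triangles.

\subsection{Related Problems and Results}

If $n_I$ points of $P$ are interior to the convex hull, then $\rho(P)\le\lceil n_I/2\rceil$, and this is tight in terms of $n_I$~\cite{Arkin}. The same paper shows that sets with two convex layers have reflexivity at most $\lceil n/4\rceil$, and that the maximum Steiner reflexivity of $n$ points lies between $\lceil(n-1)/4\rceil-1$ and $\lceil n/3\rceil$.

A polygon with $r$ reflex vertices can be cut into $r+1$ convex pieces. This ties reflexivity to partitions of a point set into disjoint convex polygons, which were studied by Urabe~\cite{Urabe} and by Hosono and Urabe~\cite{HU}. Tours that always turn in the same direction but may cross themselves were studied by Fekete and Woeginger~\cite{FW}.

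\section{The Algorithm}

This section is devoted to the upper bound.

\begin{theorem}\label{thm:upper}
Let $P$ be a set of $n\ge3$ points in general position, $n_I$ of which are interior to the convex hull. Then $P$ has a polygonalization with at most $(n+n_I+1)/5$ reflex vertices that contains any one prescribed hull edge. It can be computed in $O(n\log n)$ time. In particular, $\rho(n)\le\lfloor(2n-2)/5\rfloor$.
\end{theorem}

The last statement follows from the first because $n_I\le n-3$.

\paragraph*{Preliminaries.}
We write $\CH{Y}$ for the convex hull of $Y$, $\ell(p,q)$ for the line through $p$ and $q$, and $\oplus$ for concatenation of paths.

A \emph{cell} is a triple $(Y,l,u)$ with $Y\subseteq P$, where $l$ is the vertex that follows $u$ counterclockwise on $\CH{Y}$. We allow $Y=\{l,u\}$. The vertices of $\CH{Y}$ are the \emph{outer} points of $Y$, and the others are its \emph{inner} points. An outer point of $Y$ is an outer point of every subset that contains it.

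A \emph{route} of the cell is a non-crossing path from $l$ to $u$ with vertex set $Y$. The \emph{cost} of a path is its number of right turns. If $|Y|\ge3$, then a route together with the edge $ul$ is a counterclockwise polygonalization of $Y$, and the cost of the route is the number of reflex vertices. In particular, a route never turns right at an outer point. A cell without inner points has a route of cost $0$ along its hull.

\paragraph*{The pivot and the fan.}
Consider a cell $(Y,l,u)$ with $|Y|\ge3$ and $m$ inner points. Let $v$ be the vertex that follows $l$ on $\CH{Y}$. The \emph{pivot} is the point $t\in Y\setminus\{l,u\}$ that minimizes the angle $\angle lut$. The line $\ell(u,t)$ separates $l$ from $Y\setminus\{l,t,u\}$. Hence $(Y\setminus\{l\},t,u)$ is a cell, and the edge $lt$ followed by any route of this cell is a route of $(Y,l,u)$. If $t$ is outer, then $t=v$, and adding the edge does not increase the cost.

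Now suppose that $t$ is inner. Seen from $t$, the set $Y\setminus\{l,t\}$ spans an angle less than $\pi$. Its counterclockwise order around $t$ is the \emph{fan}. The fan ends with $u$, and its first outer point is $v$. Any point that precedes $v$ lies in the triangle $tlv$. Let $x_1,\dots,x_{m-1}$ be the inner points in the fan, in order.

To \emph{cut after $x_j$} is to split the fan into the initial part $A$ that ends with $x_j$ and the remaining part $B$. Then $(B\cup\{t\},t,u)$ is a cell, which we call the \emph{remainder}. The hulls of $A\cup\{t\}$ and $B\cup\{t\}$ share only $t$. The last point of $A$ is an outer point of $A\cup\{t\}$, and the first point of $B$ is an outer point of $B\cup\{t\}$.

A \emph{connector} for the cut is a non-crossing path from $l$ to $t$ with vertex set $A\cup\{l,t\}$ that meets $\CH{B\cup\{t\}}$ only in $t$. A connector $\sigma$ and a route $\gamma$ of the remainder form a route of $(Y,l,u)$, and
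\begin{equation}\label{eq:concat}
\cost(\sigma\oplus\gamma)\le\cost(\sigma)+\cost(\gamma)+1 .
\end{equation}
We obtain connectors in two ways.
\begin{enumerate}
\item[(a)] If $A=\{x_1\}$, then $(l,x_1,t)$ is a connector of cost $0$. Indeed, $x_1$ lies in the triangle $tlv$, and the path stays in the cone at $t$ between $l$ and $x_1$.
\item[(b)] If $v\in A$, then the edge $lv$ followed by any non-crossing path from $v$ to $t$ with vertex set $A\cup\{t\}$ is a connector. Indeed, $lv$ is a hull edge of $Y$, so it meets $\CH{Y\setminus\{l\}}$ only in $v$. The turn at the outer point $v$ is a left turn.
\end{enumerate}

Cutting after $x_1$ always admits a connector of cost $0$. If $x_1$ precedes $v$, use (a). Otherwise $(A\cup\{t\},v,t)$ is a cell without inner points, and we use (b) with the route along its hull.

\begin{lemma}\label{lem:half}
A cell with $m$ inner points has a route of cost at most $\lceil m/2\rceil$.
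\end{lemma}

\begin{proof}
We use induction on $|Y|$, and may assume $m\ge1$. If the pivot $t$ is outer, pass to $(Y\setminus\{l\},t,u)$ at no cost. If $t$ is the only inner point, pass to the same cell at cost at most $1$; it has no inner points. Otherwise cut after $x_1$ and use a connector of cost $0$. The remainder has at most $m-2$ inner points, so \eqref{eq:concat} completes the proof.
\end{proof}

The next lemma allows us to cut much later.

\begin{lemma}\label{lem:connector}
Suppose that the pivot is inner, that $k\ge1$ and $2k+1\le m-1$, and that $v$ precedes $x_2$ in the fan. Then cutting after $x_{2k+1}$ admits a connector of cost at most $k$.
\end{lemma}

\begin{proof}
Let $W=A\cup\{t\}$. By (b), it suffices to find a non-crossing path from $v$ to $t$ with vertex set $W$ and cost at most $k$. The inner points of $W$ are among $x_1,\dots,x_{2k}$. If the fan starts with $v$, then $(W,v,t)$ is a cell and Lemma~\ref{lem:half} applies.

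Otherwise the fan starts with $x_1,v$. Then $tx_1$ is an edge of $\CH{W}$. So is $x_1v$, because $v$ is outer and $x_1$ is the only point of $W$ on its side of $\ell(t,v)$. Thus the counterclockwise order of $W\setminus\{x_1\}$ around $x_1$ runs from $v$ to $t$ and spans an angle less than $\pi$. Let $y$ be the first of $x_2,\dots,x_{2k}$ in this order. Split the order into the initial part $W_1$ that ends with $y$ and the remaining part $W_2$.

The cell $(W_1\cup\{x_1\},v,x_1)$ has no inner points, since its only candidate $y$ is extreme as seen from $x_1$. The cell $(W_2\cup\{x_1\},x_1,t)$ has at most $2k-2$ inner points. By Lemma~\ref{lem:half} these cells have routes of cost $0$ and at most $k-1$. Their hulls share only $x_1$, so the two routes join into a non-crossing path of cost at most $k$.
\end{proof}

We can now describe the algorithm. The \emph{weight} of a cell with $m$ inner points is
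\[w(Y)=|Y|-2+m .\]
The algorithm maintains a path $\delta$ that ends at $l$ and a current cell $(Y,l,u)$. Initially $Y=P$, the edge $ul$ is the prescribed hull edge, and $\delta$ is the single point $l$. We refer to this first cell simply as $P$.

\paragraph*{Invariant.}
For every route $\gamma$ of the current cell, $\delta\oplus\gamma$ is a route of $P$, and
\[\cost(\delta\oplus\gamma)\le\cost(\gamma)+\frac{w(P)-w(Y)}{5}.\]

\medskip
This is clear at the start. If the current cell has no inner points, we go to the last iteration. Otherwise we find the pivot $t$. If $t$ is inner, we scan the fan and examine the pairs $(x_1,x_2),(x_3,x_4),\dots$ in turn. A pair is \emph{good} if no outer point lies between its two members in the fan. There are three cases.

\paragraph*{Case 1.} The pivot is outer. We append $lt$ to $\delta$ and continue with $(Y\setminus\{l\},t,u)$. This adds no right turn and decreases the weight, so the invariant is preserved.

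\paragraph*{Case 2.} The pivot is inner and some pair is good. Let $(x_{2k+1},x_{2k+2})$, with $k\ge0$, be the first good pair. We cut after $x_{2k+1}$. There is a connector of cost at most $k$. For $k=0$ we have already seen this. For $k\ge1$ the pair $(x_1,x_2)$ is not good, so $v$ precedes $x_2$ and Lemma~\ref{lem:connector} applies. We append the connector to $\delta$ and continue with the remainder. By \eqref{eq:concat}, the cost grows by at most $k+1$.

The weight decreases in two ways.
\begin{itemize}
\item The set $A$ contains $2k+1$ inner points. It also contains at least $k$ outer points, one for each pair that was not good. All of these leave the cell, and so does $l$. Hence $|Y|$ decreases by at least $3k+2$.
\item The inner points $x_1,\dots,x_{2k+1}$ leave the cell, and $t$ becomes outer. Since the pair is good, $x_{2k+2}$ is the first point of $B$ and also becomes outer. Hence $m$ decreases by at least $2k+3$.
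\end{itemize}
In total the weight decreases by at least $5(k+1)$, so the invariant is preserved.

\paragraph*{Case 3.} The pivot is inner and no pair is good. We go to the last iteration.

\medskip
In the last iteration we complete $\delta$ with the route of Lemma~\ref{lem:half}, whose cost is at most $q=\lceil m/2\rceil$. We claim that $5q\le w(Y)+3$. This is clear if $m=0$. Otherwise we arrived from Case~3. The fan contains $\lfloor(m-1)/2\rfloor=q-1$ pairs, and each encloses its own outer point, different from $l$ and $u$. Therefore
\[w(Y)\ge 2m+(q-1)\ge 2(2q-1)+(q-1)=5q-3 .\]
By the invariant, the resulting route of $P$ has cost at most
\[\frac{w(Y)+3}{5}+\frac{w(P)-w(Y)}{5}=\frac{n+n_I+1}{5}.\]
Adding the prescribed edge gives the required polygonalization.

For the running time, we keep $Y$ in a dynamic convex hull structure that supports deletions and hull-neighbor queries in $O(\log n)$ amortized time~\cite{BJ}, and we mark the outer points. Once $l$ is deleted, the pivot is the hull vertex after $u$. The fan is generated in order by repeatedly reading and deleting the hull vertex after $t$. At the end of an iteration we walk along the hull from $t$ to the next marked vertex and mark the new outer points. Each point is deleted and marked at most once, apart from one rebuild after Case~3.

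The same method carries out Lemma~\ref{lem:half} on $s$ points in $O(s\log s)$ time. Hence a connector with $s$ vertices is also found in $O(s\log s)$ time. The connectors have $O(n)$ vertices in total, so the algorithm takes $O(n\log n)$ time. Theorem~\ref{thm:upper} follows.

\begin{remark}
Always cutting after $x_1$ is what gives the ratio $1/2$ in Lemma~\ref{lem:half}. Waiting for a good pair guarantees that an iteration creates a new outer point besides the pivot. That point is then convex in the final polygon at no further cost.
\end{remark}

\section{The Counterexample}

This section answers Question~\ref{q2}.

\begin{theorem}\label{thm:steiner}
For every integer $g\ge3$ there is a point set $P$ in general position with $\rho'(P)\le g+3$ and $\rho(P)\ge3g$. In particular, $\rho(P)>2\rho'(P)$ when $g\ge7$.
\end{theorem}

The set consists of $g$ gadgets placed around a circle. With Steiner points, a thin ring visits all gadgets and needs one reflex vertex for each. Without them, the exterior of the polygon must spend three pseudo-triangles on each gadget.

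\paragraph*{Preliminaries.}
A \emph{pseudo-triangle} is a simple polygon with exactly three convex vertices, called its \emph{corners}. The corners divide its boundary into three convex \emph{chains}. The pseudo-triangle is what remains of the triangle spanned by its corners after the convex hulls of the chains are cut away, and these hulls have disjoint interiors. We use the following standard fact; see~\cite{RSS}. A simple polygon in general position with $k$ convex vertices can be partitioned by diagonals into $k-2$ pseudo-triangles.

Let $q$ be a non-corner vertex of a pseudo-triangle. A \emph{tangent} at $q$ is a line that meets the convex hull of the chain containing $q$ only in $q$. The open side containing the rest of this chain is the \emph{inner side} of the tangent, and the opposite open side is its \emph{outer side}. The two ends of the chain are on the inner side. Since $q$ is interior to the triangle of the corners, the third corner is on the outer side.

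\begin{lemma}\label{lem:tangents}
Tangents at two distinct non-corner vertices of a pseudo-triangle meet in the triangle spanned by its corners.
\end{lemma}

\begin{proof}
Let the corners be $a,b,c$. Suppose that tangents $\ell_1$ at $q_1$ and $\ell_2$ at $q_2$ cut the triangle $abc$ in disjoint chords.

First let $q_1$ and $q_2$ lie on the same chain, say from $a$ to $b$. Both chords separate $c$ from $a$ and $b$. The chord nearer to $c$ is then on the outer side of the other tangent. This is impossible, because it contains a point of the chain.

Now let $q_1$ lie on the chain from $a$ to $b$, and $q_2$ on the chain from $a$ to $c$. Then $\ell_1$ meets the segment $ac$ in a point $s_1$, and $\ell_2$ meets the segment $ab$ in a point $s_2$. Since $s_2$ is on the inner side of $\ell_1$ and the chords are disjoint, $q_2$ is on the inner side of $\ell_1$. Likewise $q_1$ is on the inner side of $\ell_2$.

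The triangles $aq_1b$ and $aq_2c$ have disjoint interiors, so the rays from $a$ through $b,q_1,q_2,c$ occur in this order. Hence the segment $q_1s_1$ meets the ray through $q_2$ beyond $q_2$, and the segment $q_2s_2$ meets the ray through $q_1$ beyond $q_1$. The two segments therefore cross between these rays, a contradiction.
\end{proof}

\paragraph*{The point set.}
Let $p(\alpha)=(\sin\alpha,\cos\alpha)$, and let $T(\alpha)$ be the line touching the unit circle at $p(\alpha)$. For $|\alpha|<\pi/2$ it meets the $y$-axis at height $\sec\alpha$. Fix angles
\[0<\mu<\lambda<\tau<\pi/g .\]
The lines $T(-\lambda)$ and $T(\mu)$ cross to the left of the $y$-axis, and hence at a height $y^*$ with $\sec\mu<y^*<\sec\lambda$. Fix heights
\[\sec\mu<y_1<y_2<y_3<y^* ,\]
and let $\varepsilon>0$ be sufficiently small. A \emph{gadget} consists of the following points.
\begin{itemize}
\item The points $e=p(-\tau)$ and $e'=p(\tau)$, and the points $o\in T(-\tau)$ and $o'\in T(\tau)$ at height $y_3$.
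\item Four sets $L,M,M',R$ of $27g$ points each. They lie on the arcs of the unit circle of length $\varepsilon$ centered at $p(-\lambda),p(-\mu),p(\mu),p(\lambda)$, respectively.
\item A set $U$ of $27g$ points on the arc $y=y_1+x^2$, $|x|\le\varepsilon$.
\end{itemize}
We call $L,M,M',R,U$ the \emph{clusters} of the gadget. The set $P$ is the union of $g$ gadgets, rotated about the origin by the multiples of $2\pi/g$. When discussing a gadget we use its own coordinates.

The $4g$ points $e,o,o',e'$ are the vertices of $\CH{P}$, which therefore does not depend on $\varepsilon$. All cluster points are interior to $\CH{P}$. We choose them on their arcs one at a time, avoiding the lines spanned by earlier points, so that $P$ is in general position.

The \emph{axis} of a cluster is the line that touches its arc at the midpoint. The side containing the arc is the inner side of the axis. The following properties hold for small $\varepsilon$.
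\begin{enumerate}
\item[(P1)] The axes of two clusters have no common point in $\CH{P}$ if the clusters belong to different gadgets, or if they are one of the pairs $(L,R)$, $(L,M')$, $(M,R)$ of a gadget.
\item[(P2)] The point $o$ and all points of $U$ are on the outer side of the axis of $M$.
\item[(P3)] The points $o$ and $o'$ are on the inner side of the axis of $U$. All points of $P\setminus(U\cup\{o,o'\})$ are on its outer side.
\item[(P4)] A line touching the unit circle at a point of $L$ strictly separates no point of $P\setminus\{o\}$ from the origin.
\end{enumerate}

To check them, note that a gadget lies in the triangle with vertices $e$, $e'$ and $(0,\sec\tau)$, which we call its \emph{cap}. The $g$ caps are disjoint, and their union with the unit disk is a convex set containing $P$. For $|\alpha|<\tau$, the caps of the other gadgets lie strictly on the same side of $T(\alpha)$ as the origin. It follows that an axis meets $\CH{P}$ only within the cap of its own gadget. This gives the first part of (P1).

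The three pairs of axes in the second part of (P1) cross at heights $\sec\lambda$, $y^*$ and $y^*$, whereas $\CH{P}$ has no point above height $y_3$. Property (P2) holds because $y_3>y_1>\sec\mu$ and $o$ is to the left of the $y$-axis. Property (P3) holds because $1<y_1<y_3$. For (P4), only $U$ and $o'$ remain to be considered. They have $x\ge-\varepsilon$ and $y\le y_3<\sec\lambda$, so they are below the line.

A \emph{near-axis} of a cluster is a line through one of its points $q$ that has two other points of the cluster, one before and one after $q$ on the arc, strictly on the same side. We call that side inner. As $\varepsilon\to0$, all near-axes converge to the axis, together with their sides. Since $\CH{P}$ is compact and (P1)--(P3) hold with a margin independent of $\varepsilon$, we can fix $\varepsilon$ so small that \emph{(P1)--(P3) also hold for all near-axes}.

\paragraph*{A polygon with Steiner points.}
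Divide the plane into $g$ sectors of angle $2\pi/g$ at the origin, each centered on a gadget. In one sector, let $z,z'$ be the points at height $y_2$ on the two bounding rays, and let $c,c'$ be the points at height $y_3$ on these rays. For small $\varepsilon$, the set $U\cup\{z,z',c,c'\}$ is in convex position. Its hull lies outside the unit disk and has $o$ and $o'$ on its top edge, and we count these two points as vertices of angle $\pi$.

The $g$ hulls together form a ring. Its only reflex vertices are the $g$ points $z$. Inside the ring, and disjoint from it, lies the convex polygon spanned by the points of $P$ on the unit circle. Every point of $P$ is a vertex of the ring or of this polygon.

Open the ring by removing a thin strip along one of the rays that bound the sectors. This destroys one reflex vertex and creates none. Then join the convex polygon to the ring by a thin radial bridge that avoids all vertices. This creates at most four reflex vertices. The result is a simple polygon, and so $\rho'(P)\le g+3$. (To avoid angles equal to $\pi$, move the points $c,c'$ slightly towards the origin.)

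\paragraph*{Polygons without Steiner points.}
Suppose that a polygonalization $\Pi$ of $P$ has $r<3g$ reflex vertices. The vertices of $\CH{P}$ appear on $\Pi$ in their hull order. Each hull edge that is not an edge of $\Pi$ bounds, together with a subpath of $\Pi$, a simple polygon exterior to $\Pi$. This polygon is a \emph{pocket} and the hull edge is its \emph{lid}. Every interior point of $P$ is a vertex of a pocket.

The convex vertices of a pocket are the two ends of its lid and the reflex vertices of $\Pi$ on its boundary. We can therefore partition the pockets by diagonals into $r$ pseudo-triangles in total.

A pseudo-triangle \emph{serves} a cluster if one of its chains has three points of the cluster as non-corner vertices. In that case, a tangent at the middle one of the three, in the order along the arc, is a near-axis of the cluster with the same inner side. There are at most $3r$ corners and $3r$ chains, and a cluster has $27g>9r$ points. Hence every cluster is served.

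By Lemma~\ref{lem:tangents} and (P1), no pseudo-triangle serves clusters of two different gadgets. For the same reason, none serves both clusters of a pair $(L,R)$, $(L,M')$ or $(M,R)$. We need one more restriction.

\begin{lemma}\label{lem:triple}
No pseudo-triangle serves all three clusters $L,M,U$ of a gadget. Symmetrically, none serves all of $R,M',U$.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ serves $L$, $M$ and $U$. A point of $L$ is then interior to the triangle spanned by the corners of $\Delta$. The line touching the circle at this point strictly separates some corner from the origin. By (P4), $o$ is a corner of $\Delta$.

Consider the chain that serves $U$ and the corresponding tangent. The ends of the chain are on the inner side of this tangent, so by (P3) they belong to $U\cup\{o,o'\}$. The tangent corresponding to $M$ has exactly one corner on its outer side. By (P2), at most one corner belongs to $U\cup\{o\}$. Thus $o'$ is an end of the chain that serves $U$. The other end is $o$, because $o$ is a corner and lies on the inner side of the tangent for $U$.

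A pocket has only two hull vertices, so the pocket containing $\Delta$ has lid $oo'$. The chain and the lid form a simple closed curve in this pocket. Since the pocket is a simple polygon, it contains the region bounded by the curve, which is the convex hull of the chain. This hull and $\Delta$ together cover a neighborhood of every non-corner vertex of the chain. Such a vertex is therefore interior to the pocket, although it is a vertex of the pocket. This is a contradiction.
\end{proof}

Since $r<3g$, there is a gadget whose clusters are served by at most two pseudo-triangles in total. Let $\Delta$ serve its cluster $L$ and let $\Delta'$ serve its cluster $R$. These are distinct, so they are the only two. The cluster $M$ cannot be served by $\Delta'$, so it is served by $\Delta$. Likewise $M'$ is served by $\Delta'$. By Lemma~\ref{lem:triple}, neither of them serves $U$, although every cluster is served. This contradiction shows that $\rho(P)\ge3g$, and Theorem~\ref{thm:steiner} is proved.

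\section{Open Problems}

The value of $\rho(n)$ is now known to lie between $\lfloor n/4\rfloor$ and $\lfloor(2n-2)/5\rfloor$, and the conjecture that it grows like $n/4$ remains open. In our algorithm, an iteration that succeeds with its first pair takes care of three inner points with one reflex vertex. It is natural to ask whether the failed pairs can be handled well enough to reach $n/3+O(1)$.

Theorem~\ref{thm:steiner} shows that an inequality $\rho(P)\le C\rho'(P)$, even with an additive constant, requires $C\ge3$. We do not know whether $C=3$, or any other constant, is sufficient.

\begin{thebibliography}{99}

\bibitem{AAK}
E.~Ackerman, O.~Aichholzer, and B.~Keszegh.
Improved upper bounds on the reflexivity of point sets.
\emph{Computational Geometry}, 42(3):241--249, 2009.

\bibitem{Akitaya}
H.~A. Akitaya, G.~Aloupis, A.~Biniaz, P.~Bose, J.-L. De~Carufel, C.~Gavoille, J.~Iacono, L.~Kleist, M.~Smid, D.~Souvaine, and L.~Theocharous.
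An improved bound for plane covering paths.
In \emph{Proc.\ ESA 2025}, LIPIcs 351, 75:1--75:10. arXiv:2507.06477.

\bibitem{Arkin}
E.~M. Arkin, S.~P. Fekete, F.~Hurtado, J.~S.~B. Mitchell, M.~Noy, V.~Sacrist\'an, and S.~Sethia.
On the reflexivity of point sets.
In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}, pages 139--156. Springer, 2003. arXiv:cs/0210003.

\bibitem{Biniaz}
A.~Biniaz.
Improved bounds for covering paths and trees in the plane.
In \emph{Proc.\ SoCG 2023}, LIPIcs 258, article 19. arXiv:2303.04350.

\bibitem{BJ}
G.~S. Brodal and R.~Jacob.
Dynamic planar convex hull.
In \emph{Proc.\ FOCS 2002}, pages 617--626.

\bibitem{TOPP}
E.~D. Demaine, J.~S.~B. Mitchell, and J.~O'Rourke, editors.
\emph{The Open Problems Project}, Problem 66: Reflexivity of point sets.

\bibitem{Fekete}
S.~P. Fekete.
On simple polygonalizations with optimal area.
\emph{Discrete \& Computational Geometry}, 23(1):73--110, 2000.

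\bibitem{FW}
S.~P. Fekete and G.~J. Woeginger.
Angle-restricted tours in the plane.
\emph{Computational Geometry}, 8(4):195--218, 1997.

\bibitem{Fulek}
R.~Fulek, B.~Keszegh, F.~Mori\'c, and I.~Uljarevi\'c.
On polygons excluding point sets.
\emph{Graphs and Combinatorics}, 29:1741--1753, 2013.

\bibitem{HU}
K.~Hosono and M.~Urabe.
On the number of disjoint convex quadrilaterals for a planar point set.
\emph{Computational Geometry}, 20(3):97--104, 2001.

\bibitem{Rorabaugh}
D.~Rorabaugh.
A bound on a convexity measure for point sets.
arXiv:1409.4344, 2014.

\bibitem{RSS}
G.~Rote, F.~Santos, and I.~Streinu.
Pseudo-triangulations---a survey.
In \emph{Surveys on Discrete and Computational Geometry: Twenty Years Later}, Contemporary Mathematics 453, pages 343--410. AMS, 2008.

\bibitem{Urabe}
M.~Urabe.
On a partition into convex polygons.
\emph{Discrete Applied Mathematics}, 64:179--191, 1996.

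\end{thebibliography}

\end{document}
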